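\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in,top=1.2in,bottom=1.4in]{geometry}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\title{Sandon's conjecture holds for generic contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On any closed contact manifold of dimension at least three, a $C^{2}$-generic contact form has the property that every contactomorphism has infinitely many translated points. The statement is false for the $C^{\infty}$ topology.
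\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $(Y^{2n+1},\xi)$ is a closed, connected, cooriented contact manifold with $n\ge1$, and contactomorphisms preserve the coorientation. A contact form $\alpha$ and a contactomorphism $\varphi$ determine a function $g$ by $\varphi^{*}\alpha=e^{g}\alpha$. Put $\Sigma=\set{g=0}$. A \emph{translated point} is a point $z\in\Sigma$ such that $z$ and $\varphi(z)$ belong to the same orbit of the Reeb field $R$ of $\alpha$.

Sandon \cite{San} conjectured that a contactomorphism isotopic to the identity has at least as many translated points as a function on $Y$ must have critical points. Cant \cite{Can} disproved this by exhibiting contactomorphisms of the round sphere with no translated points at all. We show that such a failure is always due to the choice of contact form: the conjecture is true for a generic form on every contact manifold.

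Fix a smooth contact form $\alpha_{*}$ for $\xi$, and let
\[
\cA=\set{e^{h}\alpha_{*}:h\in C^{2}(Y)},
\]
with the $C^{2}$ distance. This is the space of contact forms for $\xi$ whose Reeb fields are of class $C^{1}$. Our main result is:

\begin{theorem}\label{thm:main}
There is a residual set of forms $\alpha\in\cA$ for which every smooth contactomorphism of $(Y,\xi)$ has infinitely many translated points.
\end{theorem}

The contact structure is arbitrary, and may be overtwisted. The residual set does not depend on the contactomorphism, which need not be generic or isotopic to the identity. We deduce Theorem \ref{thm:main} from the following statement, which also applies to smooth forms.

\begin{theorem}\label{thm:open}
Let $\cG$ be a set of $C^{4}$ contactomorphisms which is compact in the $C^{4}$ topology and does not contain the identity. For $\alpha$ in an open and dense subset of $\cA$, every $\varphi\in\cG$ has infinitely many translated points. In particular, this holds for a $C^{2}$-open and $C^{2}$-dense set of smooth contact forms.
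\end{theorem}

Both theorems are reduced to two propositions in \S\ref{sec:proof}, and these are established in \S\S\ref{sec:zeros}--\ref{sec:crossings}.

\begin{remark}
Earlier existence theorems assume either that $\varphi$ is small \cite{San,She}, or that $(Y,\xi)$ is rigid in some way. They cover, for example, real projective spaces \cite{San}, hypertight manifolds \cite{AFM,MN}, and boundaries of Liouville domains with nonzero Rabinowitz Floer homology or infinite dimensional symplectic homology \cite{AM,MU}. In the other direction, further contactomorphisms without translated points were found in \cite{CH,HS}, and on an overtwisted sphere in \cite{Hed}. Theorem \ref{thm:main} applies to all of these manifolds.
\end{remark}

\begin{remark}
The topology matters. In \S\ref{sec:sphere} we observe that Sandon's conjecture fails for a $C^{\infty}$-open set of forms on the standard $S^{3}$. Note also that a generic element of $\cA$ is not smooth. We do not claim that every $(Y,\xi)$ has one smooth form which works for all contactomorphisms at once.
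\end{remark}

\begin{remark}
The proof uses $C^{1}$-generic dynamics instead of Floer theory. For a single $\varphi$, one expects a connecting lemma to create a translated point. That point survives only in a neighbourhood of $\varphi$ which shrinks with the perturbation, so this does not give a Baire argument. The work lies in treating an infinite dimensional family of contactomorphisms by one arbitrarily small perturbation.
\end{remark}

\section{Reeb flows and their perturbations}\label{sec:reeb}
The Reeb flow $R^{t}$ depends continuously on $\alpha\in\cA$ in the $C^{1}$ topology. Closeness of forms always refers to $\cA$, in which the smooth forms are dense.

A \emph{section} is an open $2n$-disc $D$ transverse to $R$. We identify $T_{x}D$ with $\xi_{x}$ by projecting along $R$. The form $\d\alpha$ is symplectic on sections and is preserved by the holonomy maps between them. The \emph{return map} of a closed orbit is the holonomy once around it. If the orbit $\gamma$ is hyperbolic, its stable and unstable manifolds $W^{s}(\gamma)$, $W^{u}(\gamma)$ meet sections in immersed Lagrangians. Compact parts of these vary continuously with $\alpha$ in the $C^{1}$ topology.

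We use the closing and connecting lemmas through the following known result.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item Let $\alpha$ be smooth, let $y$ be a recurrent point, and let $N$ be a compact set disjoint from the orbit of $y$. There are smooth forms arbitrarily close to $\alpha$, and equal to $\alpha$ near $N$, which have a closed orbit passing arbitrarily close to $y$.
\item There is a residual set $\cA_{0}\subset\cA$ of forms with the following properties. The hyperbolic closed orbits are dense in $Y$, and for any two of them, possibly equal, $W^{u}(\gamma)$ meets $W^{s}(\gamma')$ transversally along a non-closed orbit.
\end{enumerate}
\end{theorem}

Part (i) is the closing lemma of Pugh and Robinson \cite{PR}, whose perturbation is supported in an arbitrarily thin neighbourhood of a finite orbit segment. Part (ii) is the Hamiltonian version \cite[Theorem 3 and its proof]{BFRV} of theorems in \cite{BC,ABC}. It is derived there from the density of hyperbolic orbits, generic transitivity, and Hayashi's connecting lemma. For the connecting lemma and generic transitivity in the class of Reeb flows on an arbitrary closed contact manifold, of any dimension, see \cite{CDHR}.

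Next we recall some facts about domination. An invariant splitting $F_{1}\oplus F_{2}$ of a bundle with a linear flow is \emph{dominated}, of index $\dim F_{1}$, if vectors in $F_{1}$ grow uniformly exponentially faster than vectors in $F_{2}$. Over a compact base, such a splitting of index $i$ exists if and only if the ratio of the $i$th and $(i+1)$st singular values grows uniformly exponentially \cite{BG}. For the symplectic flow $\d R^{t}$ on $\xi$, the set of these indices is therefore symmetric under $i\mapsto 2n-i$. Let $k(\alpha)$ be the largest index which is at most $n$, or zero if there is none. Then
\[
\xi=E^{u}\oplus E^{c}\oplus E^{s},\qquad \dim E^{u}=\dim E^{s}=k(\alpha),
\]
where $E^{u}$ is uniformly expanded and $E^{s}$ is uniformly contracted. Both are isotropic, and $E^{c}$ is the symplectic complement of their sum \cite{BV}.

Dominated splittings persist, so $k$ is lower semicontinuous. It is therefore locally constant on an open and dense set $\cA_{1}$. On $\cA_{1}$ the splitting varies continuously. Through each point passes a \emph{strong unstable disc} tangent to $E^{u}$, of uniform size, which depends continuously on the point and the form in the $C^{1}$ topology \cite{HPS}. We project these discs to sections along the flow. If $k=0$ they are points.

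Finally we need two standard perturbations.

\begin{lemma}\label{lem:insert}
Let $\alpha$ be smooth, let $O\times[0,\tau]$ be an embedded flow box, and fix a compact subset of $O$. Let $K_{t}$, $t\in[0,1]$, be a smooth, $C^{2}$-small Hamiltonian supported in this subset. There is a smooth form within $C\|K\|_{C^{2}}$ of $\alpha$, equal to $\alpha$ outside $\mathrm{supp}(K)\times(0,\tau)$, whose holonomy across the box is the time-one map of $K$.

In particular, an arbitrarily small perturbation supported near a closed orbit makes its return map equal to its linear part near the origin of a given Darboux chart.
\end{lemma}
\begin{proof}
Regard forms as hypersurfaces in the symplectization. Near the flow box there are symplectic coordinates $(x,t,e)$, with $x\in O$, in which $\alpha$ is the hypersurface $\set{e=0}$. Reparametrize time so that $K$ is supported in $0<t<\tau$, and replace this hypersurface by $\set{e=-K_{t}(x)}$.

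For the second claim, let $P$ be the return map and put $\psi=P^{-1}\circ\d P(0)$. The isotopy of germs $t^{-1}\psi(tx)$ joins $\id$ to $\psi$ and has a Hamiltonian of order $O(\abs{x}^{3})$. After cutting off at radius $r$, its $C^{2}$ norm is $O(r)$.
\end{proof}

We call this \emph{inserting} $K$. We often identify $O$ with part of an earlier section by holonomy.

Let $E$ be $\xi$ or $E^{c}$. A \emph{control} along an orbit segment is a bounded, piecewise continuous family $Q_{t}$ of quadratic forms on $E$, and its \emph{size} is $\sup\|Q_{t}\|$. Adding the Hamiltonian field $X_{Q_{t}}$ to the linearized Reeb equation gives a symplectic map $M$ between the fibres of $E$ at the two ends. We will use the following property, for segments of length at least a fixed $\tau>0$ and controls of size at most $1$:
\begin{enumerate}[label=$(*)$]
\item if $G$ is symplectic and close to the identity, then $GM$ is obtained by changing the control by at most $C\|G-\id\|$ during the last $\tau$ units of time.
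\end{enumerate}
Indeed, let $\Psi(t,t')$ be the controlled propagator from time $t'$ to time $t$, and let $T$ be the final time. Use the solution $\Psi(t,T)G_{t}\Psi(T,0)$, where $G_{t}$ moves from $\id$ to $G$ during $[T-\tau,T]$. The constant $C$ does not depend on the segment.

\begin{lemma}[Franks' lemma]\label{lem:franks}
Let $\alpha$ be smooth, and let $Q$ be a smooth control on $\xi$ of size less than $\epsilon$ along a simple closed orbit $\gamma$. There is a smooth form within $C\epsilon$ of $\alpha$, equal to $\alpha$ outside a prescribed neighbourhood of $\gamma$, for which $\gamma$ is an orbit and the linearized flow is the controlled one. The constant $C$ is independent of $\gamma$ and locally uniform in $\alpha\in\cA$.
\end{lemma}
\begin{proof}
Use tubular coordinates $y\in\gamma$, $v\in\xi_{y}$ and a cutoff function $\chi$. Take $e^{-h}\alpha$, where $h=\chi(\abs{v}/r)Q_{y}(v)$. The second derivatives of $h$ in $v$ are $O(\epsilon)$. All its other derivatives of order at most two tend to zero with $r$.
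\end{proof}

\begin{lemma}\label{lem:closing}
Let $\alpha$ be smooth, let $N$ be compact and forward invariant, and let $O\subset Y-N$ be open and nonempty. There are smooth forms arbitrarily close to $\alpha$, and equal to $\alpha$ near $N$, which have a hyperbolic closed orbit meeting $O$.
\end{lemma}
\begin{proof}
The flow preserves volume, so $O$ contains a recurrent point. Its orbit misses $N$. Theorem \ref{thm:known}(i) gives a closed orbit through $O$, which also misses $N$. The remaining perturbations are supported near this orbit.

By $(*)$ and Lemma \ref{lem:franks}, arrange that its eigenvalues on the unit circle are simple and are roots of unity. If there are none, we are done. Otherwise make the return map linear near the origin. It has finite order on the sum $F$ of the corresponding eigenspaces. A generic point of $F$ near the origin lies on a closed orbit whose linear return map is the identity on $F$ and hyperbolic on a complement. Lemma \ref{lem:franks} makes this orbit hyperbolic.
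\end{proof}

\section{Proof of the main result}\label{sec:proof}
We look for translated points near a point $z\in\Sigma$ whose future converges to a hyperbolic orbit $\gamma$, while the past of $\varphi(z)$ converges to a hyperbolic orbit $\gamma'$. An orbit starting near $z$ can wait near $\gamma$, pass to $\gamma'$, wait again, and arrive near $\varphi(z)$. A transversality condition turns this approximate solution into exact ones.

Fix $\cG$ as in Theorem \ref{thm:open}. Call $z$ a \emph{regular zero} of the pair $(\alpha,\varphi)\in\cA\times\cG$ if $g(z)=0$ and $\d g_{z}(R)\ne0$. Near such a point $\Sigma$ is a section. Since $\varphi^{*}\d\alpha=\d\alpha$ on $\Sigma$, the image $\varphi(\Sigma)$ is also a section, and $\varphi:\Sigma\to\varphi(\Sigma)$ is symplectic.

\begin{defn}
The pair $(\alpha,\varphi)$ has a \emph{crossing} if there are a regular zero $z$ and hyperbolic closed orbits $\gamma,\gamma'$ such that
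\[
\varphi(W^{s}(\gamma)\cap\Sigma)\quad\text{and}\quad W^{u}(\gamma')\cap\varphi(\Sigma)
\]
meet transversally at $\varphi(z)$, inside $\varphi(\Sigma)$. It has a \emph{cycle} if, in addition, $W^{u}(\gamma)$ meets $W^{s}(\gamma')$ transversally along a non-closed orbit.
\end{defn}

Having a regular zero, a crossing, or a cycle are open conditions on the pair.

\begin{lemma}\label{lem:cycle}
A pair with a cycle has infinitely many translated points.
\end{lemma}
\begin{proof}
This is the Birkhoff--Smale argument. Let $P,P'$ be local return maps of $\gamma,\gamma'$. The holonomy $J$ along the connecting orbit takes a point $b\in W^{u}_{\mathrm{loc}}(P)$, different from the fixed point, into $W^{s}_{\mathrm{loc}}(P')$.

Let $F$ be the composition of the holonomy from the section at $\gamma'$ to $\varphi(\Sigma)$, the map $\varphi^{-1}$, and the holonomy from $\Sigma$ to the section at $\gamma$. It takes a point of $W^{u}_{\mathrm{loc}}(P')$ to a point $a\in W^{s}_{\mathrm{loc}}(P)$ on the orbit of $z$. Both $J$ and $F$ map the unstable manifold transversally to the stable one.

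By the inclination lemma, the graphs of the local iterates $P^{m}$ converge in $C^{1}$ to $W^{s}_{\mathrm{loc}}(P)\times W^{u}_{\mathrm{loc}}(P)$, and likewise for $P'$. Transversality then shows that, for large $m$, the map $F\circ (P')^{m}\circ J\circ P^{m}$ has a fixed point $a_{m}$, with $a_{m}\to a$ and $P^{m}(a_{m})\to b$. It corresponds to a point $z_{m}\in\Sigma$ whose forward orbit passes through $\varphi(z_{m})$. We have $z_{m}\to z$. Since $P^{m}(a)$ converges to the fixed point rather than to $b$, we have $z_{m}\ne z$ for large $m$.
\end{proof}

\begin{defn}
A property of pairs is \emph{locally generic} on a subset $\mathcal{P}\subset\cA\times\cG$ if each point of $\mathcal{P}$ has a neighbourhood $\cV\times\cK$, with $\cV$ open and $\cK$ compact, such that for $\alpha$ in an open and dense subset of $\cV$ the property holds for all $\varphi\in\cK$.
\end{defn}

In this situation there is a residual set of $\alpha$ for which the property holds whenever $(\alpha,\varphi)\in\mathcal{P}$. Indeed, $\cA\times\cG$ is second countable, so countably many of these neighbourhoods cover $\mathcal{P}$, and each excludes a nowhere dense set of forms. Moreover, if the property is open, the set of forms for which it holds on all of $\cK$ is open by compactness. Thus only density ever needs to be checked.

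\begin{prop}\label{prop:zeros}
For a residual set of forms, every $\varphi\in\cG$ has a regular zero.
\end{prop}

\begin{prop}\label{prop:crossings}
Having a crossing is locally generic on the set of pairs in $\cA_{1}\times\cG$ which have a regular zero.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:open}]
The set of forms for which every $\varphi\in\cG$ has a cycle is open. By the two propositions and Theorem \ref{thm:known}(ii), it contains a residual set, so it is dense. Lemma \ref{lem:cycle} gives Theorem \ref{thm:open}.

Now consider the smooth contactomorphisms $\varphi$ such that $\varphi^{\pm1}$ have $C^{5}$ norm at most $m$ and $\varphi$ moves some point by at least $1/m$. Their $C^{4}$ closure $\cG_{m}$ is compact and does not contain the identity. Intersect the open dense sets associated with all the $\cG_{m}$. This treats every smooth contactomorphism except the identity, for which all points are translated.
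\end{proof}

\section{Constructing regular zeros}\label{sec:zeros}
The function $g$ could vanish to high order along its zero set. We rule this out using perturbations which are small in $C^{2}$ and large in $C^{3}$.

Let $V$ be the Reeb field of $\varphi^{*}\alpha=e^{g}\alpha$. Then $V=e^{-g}(R+X)$, where $X\in\xi$ is $\d\alpha$-dual to $\pm\d g|_{\xi}$. Hence $\d g(V)=e^{-g}\d g(R)$, and a zero is regular exactly when $Vg\ne0$ there.

\begin{lemma}\label{lem:cubic}
Let $(\alpha_{0},\varphi_{0})$ be a pair, and let $I$ be a smooth embedded compact arc, nowhere tangent to $V$, with $\varphi_{0}(I)\cap I=\emptyset$. The following properties are locally generic at $(\alpha_{0},\varphi_{0})$:
\begin{enumerate}
\item $g$ is nonzero at some point which is not fixed by $\varphi$;
\item there is a regular zero, provided that the function $g$ of $(\alpha_{0},\varphi_{0})$ has opposite signs at the ends of $I$.
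\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates $(x_{1},\dots,x_{2n},\tau)$ with $I=\set{x=0,\ 0\le\tau\le1}$ and with $\bd_{x_{1}}$ close to $V$ along $I$. Choose a neighbourhood $Z$ of $I$ and a neighbourhood $\cV\times\cK$ such that, for all its pairs,
\[
\varphi(Z)\cap Z=\emptyset\quad\text{and}\quad (Vx_{1})^{3}+(Vx_{2})^{3}>1/2\ \text{ on }Z.
\]
In case (ii), also require opposite signs at the ends of $I$.

Let $\alpha\in\cV$ be smooth. Put $\alpha'=e^{-w}\alpha$, where
\[
w=\epsilon\delta^{2}\theta(x/\delta)\beta(\tau).
\]
Here $\theta$ has compact support and equals $x_{1}^{3}+x_{2}^{3}$ on the unit ball, and $\beta$ is a cutoff equal to $1$ near $[0,1]$. For small $\delta$ the support lies in $Z$, and $\|w\|_{C^{2}}\le C\epsilon$. Fix a small $\epsilon$, so that $\alpha'\in\cV$, and let $\delta\to0$.

On $Z$ we have $\varphi^{*}\alpha'=\varphi^{*}\alpha$. Thus $V$ is unchanged there, and $g$ becomes $g'=g+w$. Let $T$ be a connected open tube around $I$ on which $\abs{x}<\delta$ and $\beta=1$. The functions $g$ and fields $V$ are bounded in $C^{3}$, uniformly over $\varphi\in\cK$. At each point of $T$, the cubic Taylor term of $g'$ is therefore
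\begin{equation}\label{eq:cubic}
(\epsilon/\delta)(x_{1}^{3}+x_{2}^{3})+O(1),
\end{equation}
and the lower order terms are bounded. For small $\delta$ it follows that $V^{3}g'>0$ on $T$, which proves (i). It also follows that \eqref{eq:cubic} is not the cube of a linear form, since the cubes form a closed cone which does not contain $x_{1}^{3}+x_{2}^{3}$.

For (ii), suppose that some $\varphi\in\cK$ has no regular zero in $T$. Along each $V$-orbit the zeros of $g'$ are isolated and have order two or three.

Suppose first that $g'$ changes sign along an orbit, at $z$. Then it changes sign on every nearby orbit, at a zero of order three. These zeros fill a neighbourhood of $z$ in the $C^{1}$ hypersurface $\set{V^{2}g'=0}$, which is transverse to $V$. Let $t$ be the $V$-time from this hypersurface. Taylor's formula gives
\[
g'=\big(V^{3}g'(z)/6+o(1)\big)t^{3}
\]
near $z$. The cubic Taylor term at $z$ is then a cube, a contradiction.

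So $g'$ changes sign along no orbit in $T$. Each point of $T$ then has a neighbourhood on which $g'\ge0$ or one on which $g'\le0$, and not both. Since $T$ is connected, this contradicts the signs at the ends of $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
Every $\varphi\in\cG$ displaces a short arc transverse to $V$. By Lemma \ref{lem:cubic}(i), there is a residual set of forms for which every $\varphi\in\cG$ has $g\not\equiv0$ on some component $U$ of $Y-\mathrm{Fix}(\varphi)$.

Consider such a pair. We have $\varphi(U)=U$. Otherwise the continuous map equal to $\varphi$ on $U$ and to the identity elsewhere would miss $U$ and cover $\varphi(U)$ twice positively, so its degree would be both $0$ and $2$. Consequently
\[
\int_{U}\big(e^{(n+1)g}-1\big)\,\alpha\wedge\d\alpha^{n}=0,
\]
and $g$ takes both signs on $U$. Join points of opposite signs by an arc in $U$. Since $\dim Y\ge3$ and $U$ contains no fixed point, a generic such arc is embedded, nowhere tangent to $V$, and disjoint from its image. By Lemma \ref{lem:cubic}(ii), having a regular zero is locally generic on the set of these pairs.
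\end{proof}

\section{Constructing closed orbits with trivial centre}\label{sec:centre}
To control many contactomorphisms at once, we need a region in which arbitrarily small perturbations create stable manifolds of a prescribed shape. A family of closed orbits provides one.

\begin{prop}\label{prop:centre}
Let $\alpha\in\cA_{0}\cap\cA_{1}$, and let $O\subset Y$ be open and nonempty. There are smooth forms arbitrarily close to $\alpha$ which have a closed orbit meeting $O$ whose linear return map is the identity on $E^{c}$.
\end{prop}

Results of this kind for diffeomorphisms go back to \cite{BDP}, with symplectic versions in \cite{ABC,HT,SX}. We give a proof for Reeb flows, based on two theorems.

The first is Selgrade's theorem \cite{Sel}; see also \cite{BL}. It implies that a linear cocycle over a chain transitive homeomorphism of a compact metric space has a dominated splitting, unless its projectivization is chain transitive. Here \emph{chain transitive} means that any two points are joined by pseudo-orbits with arbitrarily small jumps.

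The second is San Martin's theorem \cite{SM,SMT}. In a connected noncompact simple Lie group with finite centre, a subsemigroup with nonempty interior which acts transitively on a nontrivial flag manifold is the whole group. We apply it to the symplectic group acting on real projective space.

\begin{proof}
If $E^{c}=0$, any hyperbolic orbit through $O$ persists for nearby smooth forms and has the required property. So assume $E^{c}\ne0$, and fix a small $\epsilon>0$.

Since $\alpha\in\cA_{0}$, any finite set of hyperbolic closed orbits lies in a transitive horseshoe. Hence there are hyperbolic closed orbits $\gamma_{j}$ converging to $Y$ in the Hausdorff topology. Pick $p_{j}\in\gamma_{j}$. The controls on $E^{c}$ of size less than $\epsilon$, along one turn of $\gamma_{j}$, give a set of \emph{one-turn maps} in $\mathrm{Sp}(E^{c}_{p_{j}})$. This set is open by $(*)$. Let $S_{j}$ be the semigroup which it generates.

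\smallskip
\emph{Step 1. For large $j$, the semigroup $S_{j}$ is transitive on lines.}
Otherwise, along a subsequence, there is a line $\ell_{j}$ whose $S_{j}$-orbit is not the whole projective space. Fix such a $j$, and put $y_{m}=R^{m}(p_{j})$. Let $L_{m}$ be the set of lines in $E^{c}_{y_{m}}$ reached from $\ell_{j}$ by controls of size less than $\epsilon$ on $[0,m]$. No $L_{m}$ contains all lines, since all lines would then be reached at every later time.

Let $C_{m}$ be the closure of $\d R^{1}(L_{m-1})$. By $(*)$ there is $\eta>0$, independent of $j$ and $m$, such that $L_{m}$ contains the open $\eta$-neighbourhood of $C_{m}$. Therefore:
\begin{enumerate}[label=(\alph*)]
\item some line in $E^{c}_{y_{m}}$ has distance at least $\eta$ from $C_{m}$;
\item $\d R^{1}$ maps the open $\eta$-neighbourhood of $C_{m}$ into $C_{m+1}$.
\end{enumerate}

Consider all sequences $(y_{m},C_{m})_{m\in\mathbb{Z}}$, where $y_{m+1}=R^{1}(y_{m})$ and the $C_{m}$ are nonempty compact sets of lines satisfying (a) and (b). These conditions are closed in the Hausdorff topology. So the sequences form a compact metrizable space, on which the shift acts. For each $j$, the limits of forward shifts of our one-sided sequence form a compact chain transitive subset $X_{j}$. Let $X$ be a Hausdorff limit of these subsets. It is again chain transitive, and every point of $Y$ lies within Reeb time $1$ of the image of $y_{0}:X\to Y$.

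Pull back $E^{c}$ to $X$, with the cocycle $\d R^{1}$. The distance from a line to $C_{0}$ is a continuous function on the projectivized bundle. By (b), a pseudo-orbit with small jumps which starts where this function vanishes never reaches a point where it is at least $\eta$. By (a), such points exist. Thus the projectivization is not chain transitive, and Selgrade's theorem gives a dominated splitting over $X$.

The resulting exponential gap between singular values of $\d R^{t}|_{E^{c}}$ holds on the image of $X$, and hence on $Y$. By \cite{BG}, the bundle $E^{c}$ has a dominated splitting over $Y$. Then $\xi$ has one whose index is strictly between $k(\alpha)$ and $2n-k(\alpha)$, contrary to the definition of $k(\alpha)$.

\smallskip
\emph{Step 2. Passing to a simple closed orbit.}
Fix $j$ so large that $\gamma=\gamma_{j}$ meets $O$ and Step 1 applies. By San Martin's theorem $S_{j}$ is the whole symplectic group. In particular it contains the identity. So every symplectic map is a product of $m$ one-turn maps, for arbitrarily large values of $m$.

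Trivialize $E^{c}$ symplectically on a small section at $p_{j}$. By $(*)$, along any turn sufficiently close to $\gamma$, every one-turn map of $\gamma$ is obtained from a control of size less than $2\epsilon$.

On a transverse homoclinic orbit of $\gamma$, choose a point $a\in W^{u}_{\mathrm{loc}}$ and a later point $b\in W^{s}_{\mathrm{loc}}$, both in the section and sufficiently close to $p_{j}$. For every large $m$ there is a simple hyperbolic closed orbit which follows the segment from $a$ to $b$ once and then makes $m$ turns close to $\gamma$. It meets $O$. Its holonomy $M_{m}$ on $E^{c}$ along the first part converges to the holonomy $M$ from $a$ to $b$.

Choose a large $m$ such that $M^{-1}$ is a product of $m$ one-turn maps. Realize this product along the $m$ turns, and remove the error $M^{-1}M_{m}$ by $(*)$. We obtain a control of size less than $3\epsilon$, along a simple closed orbit, whose return map on $E^{c}$ is the identity.

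\smallskip
\emph{Step 3. Realizing the control.}
Extend the control to $\xi$ by the projection to $E^{c}$. Its size is at most $C\epsilon$, with $C$ independent of the orbit, and it does not affect $E^{u}\oplus E^{s}$. Replace $\alpha$ by a very close smooth form, for which the hyperbolic orbit persists. Approximate the control in $L^{1}$ by a smooth control of comparable size along the new orbit. The controlled return map changes arbitrarily little, so by $(*)$ we can restore its conjugacy class exactly.

Lemma \ref{lem:franks} now gives a smooth form within $O(\epsilon)$ of $\alpha$. Its linear return map is the identity on a subspace of dimension $2n-2k(\alpha)$ and is hyperbolic on a complement. As $\alpha\in\cA_{1}$, this subspace is the centre bundle of the new form.
\end{proof}

\section{Constructing crossings}\label{sec:crossings}
We now prove Proposition \ref{prop:crossings}. Let $z_{0}$ be a regular zero of $(\alpha_{0},\varphi_{0})$, where $\alpha_{0}\in\cA_{1}$. Choose smooth sections $D$ through $z_{0}$ and $D'$ through $\varphi_{0}(z_{0})$. If $D$ and the neighbourhood $\cV\times\cK$ are small, each pair in $\cV\times\cK$ defines a map
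\[
f:\overline{D}\to D'
\]
as follows: flow for a short time to $\Sigma$, apply $\varphi$, and flow for a short time to $D'$. This is a $C^{1}$ symplectic embedding, and it depends continuously on the pair in the $C^{1}$ topology. A transverse intersection of $f(W^{s}(\gamma)\cap D)$ with $W^{u}(\gamma')\cap D'$ is a crossing.

We may assume that $k$ is constant on $\cV$. We may also assume that $f$ depends only on $\varphi$ and $\alpha|_{B}$, where $B$ is a union of two closed balls, so small that it contains no forward orbit of any $\alpha\in\cV$.

Call $x\in D$ a \emph{transverse point} of a pair if
\[
\d f(E^{c}_{x}\oplus E^{s}_{x})\oplus E^{u}_{f(x)}=T_{f(x)}D'.
\]
Equivalently, $\d\alpha$ pairs $\d f(E^{s}_{x})$ and $E^{u}_{f(x)}$ nondegenerately. This is an open condition, and it is automatic if $k=0$.

\begin{lemma}\label{lem:transverse}
For a dense set of $\alpha\in\cV$, every $\varphi\in\cK$ has a transverse point.
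\end{lemma}
\begin{proof}
We will make $E^{s}$ oscillate while keeping $E^{u}$ almost fixed. Assume $k\ge1$, let $\alpha\in\cV$ be smooth, and fix a small $\epsilon>0$. Since $E^{u}$ is expanded, no return map is the identity on an open set. By Baire's theorem there is a non-periodic point $x_{0}\in D$. Take Darboux coordinates $(u,s,c)$ at $x_{0}$ whose axes are tangent to $E^{u},E^{s},E^{c}$.

As $Q$ ranges over the quadratic forms in $(s,c)$ of norm less than $\epsilon$, the planes $\exp(-X_{Q})E^{s}_{x_{0}}$ fill a neighbourhood of $E^{s}_{x_{0}}$ in the Grassmannian of isotropic $k$-planes. Indeed, the forms $s_{i}s_{j}$ and $s_{i}c_{j}$ generate its tangent space. The planes which pair nondegenerately with a given isotropic $k$-plane form a nonempty Zariski open set, which is dense. By compactness, there are $Q_{1},\dots,Q_{r}$ of norm less than $\epsilon$ such that every isotropic $k$-plane pairs nondegenerately with one of the planes
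\[
F_{i}=\exp(-X_{Q_{i}})E^{s}_{x_{0}}.
\]

Choose widely separated points $p_{i}$ in the $(s,c)$-space, and a compactly supported function $w$ equal to $Q_{i}(\,\cdot-p_{i})$ near $p_{i}$. We can arrange $\|w\|_{C^{2}}\le C\epsilon$, with $C$ independent of $r$. With a cutoff $\chi$ equal to $1$ near the origin, put
\[
K=\delta^{2}\,w(s/\delta,c/\delta)\,\chi(u/\sqrt{\delta}).
\]
Insert $K$ along a fixed arc of the forward orbit of $x_{0}$ which lies outside $B$. The new form $\alpha_{\delta}$ is within $O(\epsilon)$ of $\alpha$, and it has the same maps $f$. We now let $\delta\to0$.

The second derivatives of $K$ which involve $u$ tend to zero. So the derivative of its time-one map fixes the $u$-directions up to $o(1)$, uniformly. The points $x_{i}=(0,\delta p_{i})$ are fixed by this map, with derivative $\exp(X_{Q_{i}})$.

Since $\epsilon$ is small, the unstable bundle of $\alpha_{\delta}$ lies in a fixed cone around that of $\alpha$. By domination, the two bundles are arbitrarily close at any point whose past avoids the perturbation tube for long enough. Since $x_{0}$ is not periodic, the time between consecutive visits to the tube tends to infinity. Hence the two bundles agree up to $o(1)$ at the entrance of the tube. By the previous paragraph they also agree up to $o(1)$ at its exit, and so for any bounded time afterwards. We conclude that the unstable bundle of $\alpha_{\delta}$ converges uniformly on $B$ to that of $\alpha$.

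In the same way, the two stable bundles agree up to $o(1)$ at the exit of the tube. Pulling back across the tube, the stable bundle of $\alpha_{\delta}$ at $x_{i}$ converges to $F_{i}$. For each $\varphi\in\cK$, one of the $F_{i}$ pairs nondegenerately with $\d f_{x_{0}}^{-1}(E^{u}_{f(x_{0})})$. By compactness of $\cK$, for small $\delta$ every $\varphi\in\cK$ has a transverse point among the $x_{i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crossings}]
Near a form given by Lemma \ref{lem:transverse}, we can cover $\cK$ by finitely many compact sets, each having a common open set of transverse points. A finite intersection of open dense sets is open and dense. We may therefore shrink $\cV$, $\cK$ and $D$, and assume that every point of $D$ is transverse for every pair. It remains to find, in any open subset of $\cV$, a form for which every $\varphi\in\cK$ has a crossing.

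By Proposition \ref{prop:centre} and Lemma \ref{lem:insert}, this open subset contains a smooth form with a closed orbit $\gamma$ through $D$ whose return map is
\[
P(u,s,c)=(Au,A^{-T}s,c)
\]
near the origin of a Darboux chart in $D$. Here the axes are $E^{u},E^{s},E^{c}$, and we choose the norm so that $A^{-T}$ is a contraction. For small $\sigma>0$ put
\[
\Omega=\set{u=0,\ \abs{s}\le\sigma,\ c\in[-\sigma,\sigma]^{2n-2k}}.
\]
Since $P(\Omega)\subset\Omega$, the union $N$ of the forward orbits of points of $\Omega$ is compact.

The order of the remaining perturbations is the main point. We first fix $\sigma$. Next, without disturbing $\Omega$, we create unstable manifolds which meet $f(\Omega)$ for every $\varphi$. We have no control over their size. Only then do we create stable manifolds inside $\Omega$, as finely spread as necessary, at an arbitrarily small cost.\footnote{The use of identity return maps to realize prescribed dynamics by small perturbations goes back at least to \cite{BD}.} Each perturbation is taken small enough to preserve the open conditions already obtained.

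\smallskip
\emph{Step 1. Finding targets outside $N$.}
We will find an open subset $C^{\circ}$ of the cube with the following properties, where $\Omega^{\circ}=\set{u=0,\ \abs{s}<\sigma,\ c\in C^{\circ}}$. The return map is given by the above formula near $\Omega^{\circ}$. Moreover, after discarding some $\varphi$ which already have crossings:
\begin{enumerate}[label=$(**)$]
\item for each $\varphi\in\cK$ there is $y\in D'-N$ whose strong unstable disc meets $f(\Omega^{\circ})$ transversally.
\end{enumerate}

If $k\ge1$, let $C^{\circ}$ be the interior of the cube, or the single point if $k=n$. The set $N\cap D'$ has measure zero in $D'$. Since the origin is a transverse point, any $y\notin N$ close enough to $f(0)$ will do.

Suppose $k=0$. Then $\Omega$ is a cube of full dimension, and $f(\Omega)$ may lie inside $N$. Let $\cK_{0}$ be the compact set of $\varphi\in\cK$ for which $f(\bd\Omega)\subset N$. We treat these separately.

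Near a point of $\gamma\cap D'$, the set $N\cap D'$ equals $H(\Omega)$, where $H$ is the holonomy along $\gamma$ to this point. Consider a sequence $\sigma\to0$, together with an element of $\cK_{0}$ for each $\sigma$. After passing to a subsequence, the maps $f$ converge in $C^{1}$, and $f(0)$ tends to a point of $\gamma\cap D'$. The rescaled maps
\[
c\mapsto\sigma^{-1}H^{-1}f(\sigma c)
\]
then subconverge in $C^{1}$ to an affine symplectic map. The limit sends the boundary of the unit cube into the cube. By convexity and preservation of volume, it belongs to the finite group $\Gamma$ of linear symplectic symmetries of the cube.

Choose Lagrangian subspaces $L^{s},L^{u}$ such that $G(L^{s})$ is transverse to $L^{u}$ for every $G\in\Gamma$. Let $\Delta^{s},\Delta^{u}$ be their discs of radius $\sigma/2$. The previous paragraph shows that we can fix $\sigma$ so small that, for every $\varphi\in\cK_{0}$, the disc $f(\Delta^{s})$ meets one of the discs $H(\Delta^{u})$ transversally.

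Choose a Hamiltonian $K_{0}$ supported in the interior of $\Omega$ whose flow, near $\Delta^{s}\cup\Delta^{u}$, is the linear saddle equal to $e^{-t}$ on $L^{s}$ and $e^{t}$ on $L^{u}$. Insert a small positive multiple of $K_{0}$ along an arc of $\gamma$ outside $B$. This changes neither $f$ nor $N$. Now $\gamma$ is hyperbolic, with $\Delta^{s}\subset W^{s}(\gamma)$ and $H(\Delta^{u})\subset W^{u}(\gamma)$. So every $\varphi$ in some compact neighbourhood of $\cK_{0}$ has a crossing. Remove the interior of that neighbourhood from $\cK$.

For each remaining $\varphi$, some point of $\bd\Omega$ is mapped outside $N$, and so are the nearby interior points. Thus $(**)$ holds with $C^{\circ}=\mathrm{int}(\Omega)-\mathrm{supp}(K_{0})$.

\smallskip
\emph{Step 2. Creating unstable manifolds.}
The transversality in $(**)$ is an open condition on the form, on $\varphi$ and on $y$. By compactness there are finitely many open sets $O_{i}\subset D'-N$ such that, for all nearby forms, each $\varphi\in\cK$ satisfies $(**)$ at every point of some $O_{i}$. Apply Lemma \ref{lem:closing} finitely many times. We obtain a smooth form, unchanged near $N$, with a hyperbolic closed orbit $\gamma_{i}$ through each $O_{i}$.

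The manifold $W^{u}(\gamma_{i})$ contains the strong unstable discs of the points of $\gamma_{i}$. So for each $\varphi\in\cK$ there is an $i$ such that the Lagrangian $\Lambda_{\varphi}=f^{-1}(W^{u}(\gamma_{i})\cap D')$ meets $\Omega^{\circ}$ transversally at some point. If $k=n$, then $\gamma$ is hyperbolic and $\Omega^{\circ}\subset W^{s}(\gamma)$, so we are done.

Assume $k<n$. The submanifold $\Omega^{\circ}$ is coisotropic, and its reduction is $C^{\circ}$. Near a transverse intersection, $\Lambda_{\varphi}\cap\Omega^{\circ}$ therefore projects diffeomorphically onto a Lagrangian disc $\ell_{\varphi}\subset C^{\circ}$. If a Lagrangian disc $\Delta\subset C^{\circ}$ meets $\ell_{\varphi}$ transversally, then
\[
\widehat{\Delta}=\set{u=0,\ \abs{s}<\sigma,\ c\in\Delta}
\]
meets $\Lambda_{\varphi}$ transversally. Here and below, intersections are meant at interior points.

\smallskip
\emph{Step 3. Creating stable manifolds.}
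We claim that there is a finite family of pairwise disjoint closed affine Lagrangian discs in $C^{\circ}$ such that, for every $\varphi\in\cK$, one of them meets some choice of $\ell_{\varphi}$ transversally.

Shrink the discs $\ell_{\varphi}$, and cover $\cK$ by compact sets $\cK_{1},\dots,\cK_{r}$ with the following property. On $\cK_{j}$, the disc $\ell_{\varphi}$ can be chosen to vary continuously in $C^{1}$ and to be everywhere transverse to a fixed Lagrangian subspace $\Pi_{j}$. Let $d>0$ be a lower bound for the diameters of all these discs. We treat the sets $\cK_{j}$ in turn, using only discs of diameter less than $d$.

Let $\varphi\in\cK_{j}$. Being connected and of diameter at least $d$, the disc $\ell_{\varphi}$ is not covered by the disjoint closed discs chosen so far. Pick an interior point outside them, and a small disc parallel to $\Pi_{j}$ which is centred there and disjoint from them. This disc and its small translates meet $\ell_{\varphi'}$ transversally for all $\varphi'\in\cK_{j}$ near $\varphi$. Finitely many such discs suffice for $\cK_{j}$. After small translations they lie in distinct parallel affine subspaces, so they are disjoint. This proves the claim.

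Near each disc $\Delta$ of the family, choose affine symplectic coordinates $(p,q)$ in which $\Delta$ is a centred ball in $\set{q=0}$. Since the discs are disjoint, there is a function $K_{1}(c)$, compactly supported in $C^{\circ}$, whose flow near each disc is $(e^{-t}p,e^{t}q)$. Let $\chi(u,s)$ be a cutoff equal to $1$ near $\set{u=0,\ \abs{s}\le\sigma}$ and supported close to this set. Insert $\delta\chi K_{1}$.

For every small $\delta>0$, the return map on $\widehat{\Delta}$ is
\[
(s,p)\mapsto(A^{-T}s,e^{-\delta}p).
\]
The centre of $\widehat{\Delta}$ is a hyperbolic fixed point, and its stable manifold contains $\widehat{\Delta}$. These discs do not depend on $\delta$. As $\delta\to0$, the maps $f$ and the compact parts of the $W^{u}(\gamma_{i})$ converge in $C^{1}$ to those of Step 2. By compactness of $\cK$, for small $\delta$ every $\varphi\in\cK$ has a crossing.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:open}.

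\section{The smooth topology on the three-sphere}\label{sec:sphere}
Combining Cant's construction with KAM theory shows that Theorem \ref{thm:main} has no $C^{\infty}$ analogue, even for a single contactomorphism.

\begin{prop}
On the standard $S^{3}$ there is a contactomorphism isotopic to the identity which has no translated points for a nonempty $C^{\infty}$-open set of contact forms.
\end{prop}
\begin{proof}
The return map of a Hopf circle is the identity. Insert a small radial Hamiltonian, so that it becomes a nondegenerate integrable twist on an annulus. Call the resulting form $\alpha$. By Moser's twist theorem \cite{Mos}, a Diophantine invariant circle persists for all forms $C^{\infty}$-close to $\alpha$. Its orbit is an invariant torus, close to the original one, and this torus separates $S^{3}$. Choose small open balls $U_{p},U_{q}$ which stay on opposite sides of it.

The construction in \cite[\S\S3--4]{Can} gives a contactomorphism $\varphi$, isotopic to the identity, with $\Sigma\subset U_{p}$ and $\varphi(\Sigma)\subset U_{q}$. It is a high iterate of a map with a repelling point in $U_{p}$ and an attracting point in $U_{q}$, and the proof of these inclusions works for any contact form. The inclusions persist for forms close to $\alpha$. No Reeb orbit crosses the torus, so there are no translated points.
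\end{proof}

\begin{remark}
The same construction gives a contactomorphism without translated points for every form on a standard sphere whose Reeb flow is not topologically transitive. On spheres, Theorem \ref{thm:main} therefore implies generic transitivity. This explains why a global connecting result such as Theorem \ref{thm:known}(ii) enters the proof.
\end{remark}

\end{document}
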